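# Reweighted ℓ₁ minimization beats the weak threshold: a short proof by rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Khajehnejad, Avestimehr and Hassibi showed that a two-step reweighted ℓ₁ algorithm recovers a class of signals whose sparsity exceeds the Donoho–Tanner weak threshold. We give a short proof that uses no Grassmann angles, Gaussian widths or numerical computation. A rotation and a projection turn the weighted problem into an ordinary ℓ₁ problem of smaller size, and one resulting inequality handles both steps of the algorithm. The proof works for all values of the parameters and gives the optimal sparsity range in closed form.

## 1. Introduction

### Setting

Fix $\delta\in(0,1)$. Let $A$ be an $m\times n$ matrix with independent $N(0,1)$ entries, where $m=\lfloor\delta n\rfloor$. An event holds *with overwhelming probability* (w.o.p.) if its probability is at least $1-e^{-bn}$ for all $n\ge n_0$, where $b>0$ and $n_0$ depend only on the fixed parameters. Signals are chosen independently of $A$. We write $x_S$ for $x$ with its entries outside $S$ set to zero. A program *recovers* $x$ if $x$ is its unique minimizer.

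*Basis pursuit* minimizes $\|z\|_1$ subject to $Az=Ax$. Its weak threshold is the benchmark to be beaten. For $g\sim N(0,1)$, put
$$\psi(r)=\min_{t\ge0}\Big[r(1+t^2)+(1-r)\,\mathbb E(|g|-t)_+^2\Big].$$
This is an increasing bijection of $(0,1)$ with $\psi(r)>r$. Let $\zeta(\cdot)=\psi^{-1}$, and write $\zeta$ for $\zeta(\delta)$.

> **Fact (the weak threshold).** Suppose that $m/n\to\delta$ and that $x$ has $s$ nonzero entries, with $s/n\to r>0$. If $r<\zeta(\delta)$, basis pursuit recovers $x$ w.o.p. If $r>\zeta(\delta)$, then w.o.p. it does not.

The threshold is due to Donoho and Tanner; see [7]. The form above is [9, Theorem II and Proposition 4.5], and [8] shows that the two descriptions agree. In the notation of [1], $\zeta=\rho_F(\delta)\delta$.

Fix $\epsilon\in(0,1)$ and $W>1$. Put $\gamma=(1-\epsilon)\zeta$ and $k=\lfloor\gamma n\rfloor$.

**The algorithm** [1, Algorithm 2].

1. Let $\hat x$ be a basis pursuit minimizer, and let $K'$ index its $k$ largest entries in absolute value.
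2. Minimize $\|z_{K'}\|_1+W\|z_{K'^c}\|_1$ subject to $Az=Ax$.

The algorithm recovers $x$ if the second program does so, however ties in the first step are broken.

**The signal class** [1, Section III]. Let $\mathcal X(\xi,\eta)$ consist of the vectors $x$ with at most $\xi n$ nonzero entries for which there are a set $K$ of size $k$ and a number $a>0$ such that
$$|x_i|\ge a\quad(i\in K),\qquad \Delta:=\|x_{K^c}\|_1\le\eta an .$$

### The theorem

For $0\le\mu<\delta$, define
$$\zeta_\mu=\mu+(1-\mu)\,\zeta\!\left(\frac{\delta-\mu}{1-\mu}\right).$$
Then $\zeta_0=\zeta$ and $\mu<\zeta_\mu<\delta$.

**Theorem 1.** *Let $\delta,\epsilon\in(0,1)$ and $W>1$, and put $\mu=\gamma(1-W^{-2})$.*

*(a) $\zeta_\mu>\zeta$.*

*(b) For every $\xi<\zeta_\mu$ there is $\eta>0$ such that the algorithm recovers each $x\in\mathcal X(\xi,\eta)$ w.o.p.*

Taking $\zeta<\xi<\zeta_\mu$ gives the main result of [1]. The algorithm recovers signals on which basis pursuit fails, and their tails may carry a fixed fraction of the ℓ₁ norm. For example, take $\delta=0.555$ and $\epsilon=0.01$ as in [1], and $W=2$. The threshold rises from about $0.23$ to about $0.31$.

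### Previous proofs

Reweighted ℓ₁ minimization was proposed by Candès, Wakin and Boyd [10]. The argument in [1] has three ingredients:

- a robustness theorem for basis pursuit, stated without proof and attributed to Grassmann angle methods;
- a threshold $\delta_c$ for weighted ℓ₁ minimization, obtained from a separate Grassmann angle analysis [2];
- a numerical evaluation of $\delta_c$, which exhibits the gain.

The most complete treatment I know is by Khajehnejad, Xu, Avestimehr and Hassibi [3]. It proves a threshold improvement for signals with i.i.d. amplitudes and keeps the same structure. It uses the scaling law of Xu and Tang [4], which is proved by matching internal and external angles of two polytopes. The dependence of $K'$ on $A$ needs a further argument, which Xu and Cho [5] sketch as a union bound over the possible sets.

For fixed weights, the angle computations can be replaced by Gordon's escape theorem and a Gaussian width estimate for the weighted cone [6, 11].

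### What is new

We show that no separate theory of weighted recovery or of robustness is needed. Both reduce to the unweighted threshold through an exact identity (Lemma 2). The dependence of $K'$ on $A$ is handled by Cauchy–Schwarz, and the strict gain takes one displayed line.

The only result on sparse recovery that we cite is the Fact, which is needed even to state the algorithm and the theorem. It says nothing about weights, tails or estimated supports. Otherwise we use only textbook bounds on nets, Gaussian matrix norms and binomial tails.

Sections 2 and 3 contain the whole proof. Section 4 shows that the range $\xi<\zeta_\mu$ is optimal and contains the range of [1]. It also derives the support estimate of [1] and the theorem of [3]. The appendix shows that one intermediate criterion in [1], which treats $K'$ as independent of $A$, is false if read literally.

## 2. One inequality on the null space

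For positive weights $w$, write $\|z\|_w=\sum_i w_i|z_i|$. Let $\sigma=\operatorname{sign}(x)$, with $\operatorname{sign}0=0$, and let $w\sigma$ be the entrywise product. For every set $S$ and vector $h$, a coordinatewise comparison gives
$$\|x+h\|_w-\|x\|_w\ \ge\ \langle (w\sigma)_S,h\rangle+\|h_{S^c}\|_w-2\|x_{S^c}\|_w. \tag{1}$$
If $S=\operatorname{supp}x$, equality holds for all small $h$. Hence, with this $S$, minimizing $\|z\|_w$ subject to $Az=Ax$ recovers $x$ if and only if
$$|\langle w\sigma,h\rangle|<\|h_{S^c}\|_w\quad\text{for all nonzero }h\in\ker A. \tag{2}$$

For a fixed set $S$ and a fixed vector $v$ supported in $S$, consider the event
$$E(S,v):\qquad |\langle v,h\rangle|<\|h_{S^c}\|_1\quad\text{for all nonzero }h\in\ker A .$$

**Lemma 2 (rotate and project).** *Let $|S|=s$ and $\|v\|_2^2=s-p$, where $p$ is an integer with $0\le p<\min(s,m)$. Then $\mathbb P(E(S,v))$ equals the probability that basis pursuit, with an $(m-p)\times(n-p)$ Gaussian matrix, recovers a fixed vector with $s-p$ nonzero entries.*

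*In particular, suppose $p/n\to\mu<\delta$ and $s/n\to r>\mu$. Then $E(S,v)$ holds w.o.p. if $r<\zeta_\mu$, and fails w.o.p. if $r>\zeta_\mu$.*

*Proof.* An orthogonal map acting only on the coordinates in $S$ preserves both the law of $A$ and $\|h_{S^c}\|_1$. So we may assume that $v$ is the indicator vector of $S\setminus Z$, where $Z\subset S$ has $p$ elements. The coordinates in $Z$ now appear on neither side of the inequality, and we eliminate them.

Let $A_Z$ and $A_{Z^c}$ be the corresponding column submatrices. Almost surely $A_Z$ has rank $p$. Choose, as a function of $A_Z$, an $(m-p)\times m$ matrix $Q$ with orthonormal rows and $\ker Q=\operatorname{range}A_Z$. Then $A'=QA_{Z^c}$ is an $(m-p)\times(n-p)$ standard Gaussian matrix, and deleting the coordinates in $Z$ maps $\ker A$ bijectively onto $\ker A'$. By (2), $E(S,v)$ says exactly that basis pursuit with $A'$ recovers the indicator vector of $S\setminus Z$.

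The last assertion is the Fact applied to $A'$. ∎

The next lemma is a form of Kashin's theorem [12], with the standard volume proof.

**Lemma 3.** *Let $\beta>0$ and $c(\beta)=\frac13e^{-6/\beta}$. If $S$ is fixed and $|S|\le m-\beta n$, then w.o.p.*
$$\|h_{S^c}\|_1\ge c(\beta)\sqrt n\,\|h\|_2\quad\text{for all }h\in\ker A .$$

*Proof.* Put $d=n-m$, $N=|S^c|\ge d+\beta n$ and $t=e^{-6/\beta}$. By rotation invariance, $\ker A$ is distributed as the range of an $n\times d$ standard Gaussian matrix $G$. We have $\|G\|\le3\sqrt n$ with probability at least $1-e^{-n/2}$.

The ℓ₁ ball of radius $R$ in $\mathbb R^N$ has volume $(2R)^N/N!$, and the standard Gaussian density is at most $2^{-N}$. So for a fixed unit vector $u$,
$$\mathbb P\big(\|(Gu)_{S^c}\|_1\le4tn\big)\le\frac{(4tn)^N}{N!}\le t^Ne^{4n}.$$
Take a $t$-net of the unit sphere of $\mathbb R^d$ with at most $(3/t)^d$ points. Except with probability at most $3^ne^{4n}t^{\beta n}=(3/e^2)^n$, every net point satisfies $\|(Gu)_{S^c}\|_1>4tn$. Then every unit vector $u$ satisfies
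$$\|(Gu)_{S^c}\|_1\ge4tn-\sqrt n\,\|G\|\,t\ge tn\ge\tfrac t3\sqrt n\,\|Gu\|_2.\qquad∎$$

**Proposition 4.** *Let $0\le\mu<\delta$ and $\mu<\xi<\zeta_\mu$, and put $c_\mu=c(\delta-\zeta_\mu)/4$. Fix a set $S$ with $|S|\le\xi n$ and a vector $v$ supported in $S$ with $\|v\|_2^2\le(\xi-\mu)n+1$. Then w.o.p.*
$$\langle v,h\rangle+\|h_{S^c}\|_1\ \ge\ c_\mu(\zeta_\mu-\xi)\sqrt n\,\|h\|_2\quad\text{for all }h\in\ker A .$$

*Proof.* Let $r=(\xi+\zeta_\mu)/2$ and $p=\lfloor\mu n\rfloor$. Enlarge $S$ to size $s=\lfloor rn\rfloor$, which can only decrease the left side. Write $v=\rho v'$, where $\rho\ge0$, $v'$ is supported in $S$ and $\|v'\|_2^2=s-p$. For large $n$,
$$\rho^2\le\frac{\xi-\mu}{r-\mu}+o(1)\le1-(r-\xi),$$
so $1-\rho\ge(r-\xi)/2=(\zeta_\mu-\xi)/4$.

By Lemma 2, $E(S,v')$ holds w.o.p. On this event the left side is at least $(1-\rho)\|h_{S^c}\|_1$. Now apply Lemma 3 with $\beta=\delta-\zeta_\mu$. ∎

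## 3. Proof of Theorem 1

**Part (a).** We use only that $0<\mu<\zeta$. Let $t$ attain the minimum in $\psi(\zeta)=\delta$. Then $t>0$, since $t=0$ gives the value $1$. Using the same $t$,
$$(1-\mu)\,\psi\!\left(\frac{\zeta-\mu}{1-\mu}\right)\le(\zeta-\mu)(1+t^2)+(1-\zeta)\,\mathbb E(|g|-t)_+^2=\delta-\mu(1+t^2)<\delta-\mu .$$
Dividing by $1-\mu$ and applying $\psi^{-1}$ gives $\zeta<\zeta_\mu$.

**Part (b).** The class grows with $\xi$, so we may assume $\zeta<\xi<\zeta_\mu$. Put
$$\lambda_1=c_0(\zeta-\gamma),\qquad\lambda_2=c_\mu(\zeta_\mu-\xi),\qquad\eta=\frac{\lambda_2^2}{4(1+2/\lambda_1)} .$$

*Step 1: $\hat x$ is close to $x$.* Let $\hat h=\hat x-x\in\ker A$. Apply Proposition 4 with $(0,\gamma)$ in place of $(\mu,\xi)$, and with $S=K$ and $v=\sigma_K$. Together with (1), it gives w.o.p.
$$0\ge\|\hat x\|_1-\|x\|_1\ge\lambda_1\sqrt n\,\|\hat h\|_2-2\Delta,\qquad\text{so}\qquad\|\hat h\|_1\le 2\Delta/\lambda_1. \tag{3}$$

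*Step 2: $K'$ is close to $K$.* Since $|K|=|K'|$, we can pair each $i\in K\setminus K'$ with its own $j\in K'\setminus K$. For each pair, $|\hat x_i|\le|\hat x_j|$, and so
$$a\le|x_i|\le|\hat h_i|+|\hat h_j|+|x_j|. \tag{4}$$
Summing over the pairs gives $a|K\setminus K'|\le\|\hat h\|_1+\Delta$. The symmetric difference $D$ of $K$ and $K'$ therefore satisfies
$$|D|\le2(1+2/\lambda_1)\Delta/a\le\lambda_2^2n/2. \tag{5}$$

*Step 3: every set this close to $K$ gives recovery.* Let $w$ equal $1/W$ on $K$ and $1$ elsewhere. These weights do not depend on $A$. With $S=\operatorname{supp}x\supseteq K$,
$$\|w\sigma\|_2^2=|S|-k(1-W^{-2})\le(\xi-\mu)n+1 .$$
By (1) and Proposition 4, w.o.p.
$$\|x+h\|_w-\|x\|_w\ge\lambda_2\sqrt n\,\|h\|_2\quad\text{for all }h\in\ker A .$$

The second program minimizes $\|z\|_{w'}$, where $w'$ equals $1/W$ on $K'$ and $1$ elsewhere. The weights $w$ and $w'$ differ only on $D$, and by at most $1$. Replacing $w$ by $w'$ thus changes the left side by at most $\|h_D\|_1\le\sqrt{|D|}\,\|h\|_2$. By (5), every nonzero $h\in\ker A$ satisfies
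$$\|x+h\|_{w'}-\|x\|_{w'}\ge\big(\lambda_2\sqrt n-\sqrt{|D|}\big)\|h\|_2>0 .$$
So the algorithm recovers $x$. ∎

**Credit for ideas.** Step 2 is a variant of the support overlap lemma in [3]. Enlarging $S$ to nearly critical size is an idea from [4], where a coincidence of Grassmann angles corresponding to $p=0$ in Lemma 2 is found by computation. Projecting out unpenalized columns is standard in recovery with partially known support; see [13].

## 4. Comparison with the earlier statements

### 4.1 The sparsity range is optimal and contains that of [1]

**Proposition 5.** *Let $\mu=\gamma(1-W^{-2})$, and let $x$ have $s$ nonzero entries, with $s/n\to r>\zeta_\mu$. If the second program is run with any fixed set of size $k$ in place of $K'$, then w.o.p. it does not recover $x$.*

*Proof.* Let $w$ equal $1/W$ on the fixed set and $1$ elsewhere. Put $S=\operatorname{supp}x$ and $p=\lceil\mu n\rceil$. Then $w\le1$ and $\|w\sigma\|_2^2\ge s-p$. By (2), recovery implies $E(S,v)$, where $v$ is $w\sigma$ scaled down to squared norm $s-p$. By Lemma 2, this event fails w.o.p. ∎

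The quantitative conclusion of [1, Section VI] is as follows. Let $P_1$ and $P_2$ be the densities of nonzero entries inside and outside a set of size $k$. Suppose the fixed-weight threshold satisfies $\delta_c(\gamma,1-\gamma,P_1,P_2,W)<\delta$. Then the algorithm reaches sparsity $\xi=\gamma P_1+(1-\gamma)P_2$, once $\Delta$ and $a$ are "adjusted accordingly".

For such a pair, the fixed-weight program succeeds at some aspect ratio slightly below $\delta$. For fixed $\mu$, the quantity $\zeta_\mu$ is strictly increasing in $\delta$, so Proposition 5 forces $\xi<\zeta_\mu$. Theorem 1 therefore covers every sparsity obtainable in [1], and it gives an explicit admissible bound on $\Delta/(an)$.

No larger range is possible. For $\zeta_\mu<\xi<1$, let $x$ equal $1$ on $K$ and $n^{-2}$ on $\lfloor\xi n\rfloor-k$ other coordinates. For every $\eta>0$, this signal lies in $\mathcal X(\xi,\eta)$ when $n$ is large. The first inequality in (5) gives $K'=K$ w.o.p., so the algorithm fails w.o.p. by Proposition 5.

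### 4.2 The support estimate of [1]

Theorems 2 and 4 of [1] assume constants $C>1$ and $\kappa$ such that, for all $h\in\ker A$,
$$\|x_K+h_K\|_1+\|h_{K^c}\|_1/C\ge\|x_K\|_1,\qquad\|h_K\|_1\le\kappa\|h_{K^c}\|_1 .$$
They conclude that $K'$ contains at most $L\Delta/a$ zeros of $x$, where $L=4C(1+\kappa)/(C-1)$.

Under these hypotheses,
$$0\ge\|\hat x\|_1-\|x\|_1\ge(1-1/C)\|\hat h_{K^c}\|_1-2\Delta,$$
so $\|\hat h\|_1\le L\Delta/2$. Summing (4) over the pairs with $x_j=0$ shows that $K'$ contains at most $L\Delta/(2a)$ zeros of $x$. This is half the bound in [1].

The existence of the constants, asserted without proof in [1], also follows. Lemma 3 gives $\kappa=1/c(\beta)$ for any $0<\beta<\delta-\gamma$. For $C$, take $\gamma<r<\zeta$ and $S\supset K$ of size $s=\lfloor rn\rfloor$. Lemma 2 with $p=0$ and $v=\sqrt{s/k}\,\sigma_K$ gives w.o.p.
$$|\langle\sigma_K,h\rangle|\le\sqrt{k/s}\,\|h_{K^c}\|_1\quad\text{for all }h\in\ker A .$$
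So every $C<1/\sqrt{1-\epsilon}$ works. Apart from the endpoint, this is the scaling law of [4].

### 4.3 Signals with i.i.d. amplitudes

The same three steps give the later theorem of [3], for every $W>1$ and with no smoothness assumption on the distribution.

**Corollary 6.** *Let $X$ be a random variable with $\mathbb P(X=0)=0$ and $\mathbb P(|X|<u)>0$ for all $u>0$. For all $\delta\in(0,1)$ and $W>1$ there is $\alpha>0$ with the following property. If $x$ has $s=\lfloor(\zeta+\alpha)n\rfloor$ nonzero entries, which are independent copies of $X$, then the algorithm run with $|K'|=s$ recovers $x$ w.o.p.*

*Proof.* Put $\mu=\zeta(1-W^{-2})$. By the proof of part (a), we can fix $\xi\in(\zeta,\zeta_\mu)$. Let $\lambda_2=c_\mu(\zeta_\mu-\xi)$ and $\theta=\lambda_2^2/8$. Choose $a>0$ with $\mathbb P(|X|<a)<\theta$, and put $u=c_0\theta a/6$. Choose $0<\alpha<\xi-\zeta$ with $3\alpha<\zeta\,\mathbb P(|X|<u)$.

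By Chernoff's bound, w.o.p. at most $\theta n$ nonzero entries of $x$ have magnitude below $a$, and at least $3\alpha n$ have magnitude below $u$. Condition on such an $x$, and let $S$ be its support.

Apply Step 1 to the $\lfloor(\zeta-\alpha)n\rfloor$ largest entries of $x$. Here $\lambda_1=c_0\alpha$ and $\Delta\le3\alpha nu$, so (3) gives $\|\hat h\|_1\le\theta an$.

The pairing of Step 2, applied to $S$ and $K'$, gives $\|x_{S\setminus K'}\|_1\le\|\hat h\|_1$. Hence $|S\setminus K'|\le2\theta n$, and the symmetric difference of $S$ and $K'$ has size at most $\lambda_2^2n/2$.

Finally, Step 3 applies with $S$ in place of $K$, because $s/W^2\le(\xi-\mu)n+1$. ∎

## Appendix. The fixed-weight criterion cannot be applied directly to $K'$

This appendix is not used above. It explains why Theorem 1 comes with its own bound on $\Delta/(an)$.

At the end of [1, Section V], the bound $L\Delta/a$ of §4.2 is converted into densities $P_1,P_2$. Recovery is then asserted whenever $\delta$ exceeds the fixed-weight threshold for those densities. This treats $K'$ as independent of $A$, and the implication can fail.

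Take $\gamma=1/2$ and $\delta$ near $1$. By §4.2 we may use $C=6/5$ and $\kappa=1/c(1/4)$, so $L$ is an absolute constant.

**Proposition 7.** *Let $\gamma=1/2$, $W=2$ and $L\ge1$. For $\delta$ close enough to $1$, there are signals $x$ in the model, with $a=1$, such that:*

*(i) the second program, run with any fixed $k$-set containing at most $L\Delta$ zeros of $x$, recovers $x$ w.o.p.;*

*(ii) w.o.p. the algorithm does not recover $x$.*

*Proof.* Write $\delta=1-\tau$, and note that $\mu=3/8$. The expansion
$$\mathbb E(|g|-t)_+^2=1-2\sqrt{2/\pi}\,t+t^2+O(t^3)$$
gives $\psi(1-y)=1-(2/\pi+o(1))y^2$ as $y\to0$. Hence, as $\tau\to0$,
$$1-\zeta\sim\sqrt{\pi\tau/2},\qquad 1-\zeta_\mu\sim\sqrt{5/8}\,\sqrt{\pi\tau/2}.$$
Since $(1-\sqrt{5/8})\sqrt{\pi/2}>0.26$, we have $\zeta_\mu-\zeta>\sqrt\tau/4$ for small $\tau$.

Put $\xi=\zeta+\sqrt\tau/8$, $\nu=\sqrt\tau/(20L)$ and $j=\lceil\nu n\rceil$. Let $x$ have $\lfloor\xi n\rfloor$ nonzero entries, equal to $1$ on a set $B$ of size $k+j$ and to $1/n$ on the rest of its support. Taking $K\subset B$ gives $\Delta\le j+1$, so $L\Delta\le\sqrt\tau\,n/10$ for large $n$.

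(i) Let $S$ be the union of $\operatorname{supp}x$ and the fixed set. Then $|S|\le\xi'n$, where $\xi'=\xi+\sqrt\tau/10<\zeta_\mu$. With $w=1/2$ on the fixed set and $1$ elsewhere, $\|w\sigma\|_2^2\le(\xi'-\mu)n+1$. Recovery follows from (1) and Proposition 4. By continuity, it persists when $\delta$ is slightly decreased.

(ii) We claim that w.o.p. every nonzero $h\in\ker A$ has $\sum_{i\in J}h_i>0$ for some $k$-set $J\subset B$. As in Lemma 3, it suffices to consider $h=Gu$ with $u$ a unit vector, and we may assume $\|G\|\le3\sqrt n$.

Put $M=3+60L$ and $q=\mathbb P(g\le-M)$. For small $\tau$ we have $j\le qn/4$. By Chernoff's bound, for fixed $u$, at least $j$ coordinates of $Gu$ in $B$ are at most $-M$, except with probability $e^{-qn/16}$. For small $\tau$, the sphere has a $\sqrt\nu$-net with at most $(3/\sqrt\nu)^{n-m}\le e^{qn/32}$ points. So w.o.p. every unit vector $u$ has a $j$-set $U\subset B$ with
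$$\sum_{i\in U}(Gu)_i\le-Mj+3\sqrt{j\nu n}\le-(M-3)j\le-3\sqrt\tau\,n .$$
Also $G^{\mathsf T}\mathbf 1_B\sim N(0,|B|I_{n-m})$, so w.o.p. every unit vector $u$ satisfies
$$\sum_{i\in B}(Gu)_i\ge-\|G^{\mathsf T}\mathbf 1_B\|_2\ge-2\sqrt\tau\,n .$$
The set $J=B\setminus U$ proves the claim.

Since $\xi>\zeta$, w.o.p. basis pursuit has a minimizer $\hat x\ne x$. The claim, applied to $\hat x-x$, gives
$$\|\hat x_{K'}\|_1\ge\|\hat x_J\|_1>k\ge\|x_{K'}\|_1 .$$
We also have $\|\hat x\|_1\le\|x\|_1$. So the second objective, $2\|z\|_1-\|z_{K'}\|_1$, is strictly smaller at $\hat x$ than at $x$. ∎

## References

1. W. Xu, M. A. Khajehnejad, A. S. Avestimehr, B. Hassibi. *Breaking through the thresholds: an analysis for iterative reweighted ℓ₁ minimization via the Grassmann angle framework.* arXiv:0904.0994.
2. M. A. Khajehnejad, W. Xu, A. S. Avestimehr, B. Hassibi. *Analyzing weighted ℓ₁ minimization for sparse recovery with nonuniform sparse models.* arXiv:1009.3525. Conference version: arXiv:0901.2912.
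3. M. A. Khajehnejad, W. Xu, A. S. Avestimehr, B. Hassibi. *Improving the thresholds of sparse recovery: an analysis of a two-step reweighted basis pursuit algorithm.* IEEE Trans. Inform. Theory 61 (2015), 5116–5128; arXiv:1111.1396. Conference version: arXiv:1004.0402.
4. W. Xu, A. Tang. *On the scaling law for compressive sensing and its applications.* arXiv:1010.2236.
5. W. Xu, M. Cho. *Universally elevating the phase transition performance of compressed sensing: non-isometric matrices are not necessarily bad matrices.* arXiv:1307.4502.
6. S. Oymak, M. A. Khajehnejad, B. Hassibi. *Recovery threshold for optimal weight ℓ₁ minimization.* Proc. IEEE ISIT, 2012.
7. D. L. Donoho. *High-dimensional centrally symmetric polytopes with neighborliness proportional to dimension.* Discrete Comput. Geom. 35 (2006), 617–652.
8. M. Stojnic. *A rigorous geometry-probability equivalence in characterization of ℓ₁-optimization.* arXiv preprint, 2013. See also *Various thresholds for ℓ₁-optimization in compressed sensing*, arXiv:0907.3666.
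9. D. Amelunxen, M. Lotz, M. B. McCoy, J. A. Tropp. *Living on the edge: phase transitions in convex programs with random data.* Inf. Inference 3 (2014), 224–294; arXiv:1303.6672.
10. E. J. Candès, M. B. Wakin, S. P. Boyd. *Enhancing sparsity by reweighted ℓ₁ minimization.* J. Fourier Anal. Appl. 14 (2008), 877–905.
11. H. Mansour, R. Saab. *Recovery analysis for weighted ℓ₁-minimization using a null space property.* arXiv:1412.1565.
12. B. S. Kashin. *Diameters of some finite-dimensional sets and classes of smooth functions.* Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977), 334–351. The volume method is due to S. J. Szarek, Bull. Acad. Polon. Sci. 26 (1978), 691–694.
13. A. S. Bandeira, K. Scheinberg, L. N. Vicente. *On partial sparse recovery.* arXiv preprint, 2013.
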